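\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\e{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\iu{\mathrm{i}}
\def\di{\,\mathrm{d}}
\def\Odr{\mathcal{O}}
\def\Le{\Lambda_{\mathrm{e}}}
\def\Lo{\Lambda_{\mathrm{o}}}
\def\me{m_{\mathrm{e}}}
\def\mo{m_{\mathrm{o}}}
\def\ce{c_{\mathrm{e}}}
\def\co{c_{\mathrm{o}}}
\def\Kr{K_{\mathrm{r}}}
\def\W{\mathcal{W}}
\def\cR{\mathcal{R}}
\def\cP{\mathcal{P}}
\def\ft{\mathfrak{t}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Com}{\mathbb{C}}
\begin{document}
\title{\textbf{Bound states of $\PT$-symmetric waveguides\\ at and beyond the exceptional coupling}}
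\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the Laplacian in a strip of width $d$ with $\PT$-symmetric Robin boundary conditions and coupling function $\alpha_0+\e\beta$, where $\beta\neq0$ is bounded and compactly supported. For all $\alpha_0$ and $\beta$ we determine the weakly-coupled eigenvalues to the left of the second threshold. If $|\alpha_0|>\pi/d$, there is always exactly one. If $|\alpha_0|=\pi/d$, where the transverse operator has a Jordan block, there are always exactly two. They are real and simple, and their distances from the threshold are of orders $\e^{4/3}$ and $\e^4$. This settles a conjecture of Borisov and Krej\v{c}i\v{r}\'{\i}k. We describe how the number of eigenvalues changes as $\alpha_0$ crosses $\pi/d$, and we show that at least one, respectively two, real eigenvalues exist for perturbations of any size. Finally, if the coupling function is nowhere smaller than $\pi/d$, all the spectrum to the left of the threshold is real, and this constant is optimal.
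\medskip
\begin{itemize}
\item[\textbf{MSC\,2020:}] 35P15, 35J05, 47B28, 81Q12.
\item[\textbf{Keywords:}] $\PT$-symmetry, waveguides, Robin boundary conditions, exceptional point, eigenvalue asymptotics, reality of the spectrum.
\end{itemize}
\end{abstract}

%---------------------%
\section{Introduction}
%---------------------%
Two circles of questions meet in this paper. The first concerns $\PT$-symmetric operators, whose eigenvalues are often real although no general principle forces this. The second concerns quantum waveguides, where an arbitrarily weak local perturbation may create a bound state. Borisov and Krej\v{c}i\v{r}\'{\i}k~\cite{BK} combined the two in one model, the Laplacian $H_\alpha$ in a straight strip $\Omega$ of width $d$ with the boundary conditions
\begin{equation}\label{bc}
 \partial_2\Psi+\iu\,\alpha(x_1)\,\Psi=0 \qquad\text{on}\quad\partial\Omega .
\end{equation}
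If the real function $\alpha$ equals a constant $\alpha_0$ outside a bounded set, the essential spectrum is the half-line starting at $\min\{\alpha_0^2,\pi^2/d^2\}$.

Their main results \cite[Thms.~2.4--2.6]{BK} deal with $\alpha=\alpha_0+\e\beta$, where $\beta\in C_0^2(\Real)$ and $\e\to+0$. At most one eigenvalue emerges from the threshold. For $|\alpha_0|<\pi/d$ its existence is decided by the sign of $\alpha_0\int\beta$ or, if $\int\beta=0$, by the sign of a series $\tau$, provided $\tau\ne0$. For $|\alpha_0|>\pi/d$ it is decided by the sign of another series, again denoted by $\tau$. The values $\alpha_0=\pi\ell/d$ with integer $\ell\neq0$ are excluded, because two eigenvalues of the transverse operator~\cite{KBZ} merge there. It is conjectured in \cite[Rem.~2.2]{BK} that at most one eigenvalue emerges if $|\ell|>1$, while for $|\ell|=1$ a suitable $\beta$ can produce two simple eigenvalues, possibly non-real, or a double one. Their asymptotics is posed as an open problem.

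Krej\v{c}i\v{r}\'{\i}k and Tater~\cite{KT} studied the model numerically and observed collisions of eigenvalues, later analysed by Borisov~\cite{Bo}. They asked whether $\tau$ can be negative and what happens at the excluded values \cite[(Q1), (Q2)]{KT}. Nov\'ak~\cite{No} extended the leading asymptotics to layers and to decaying $\beta$, for $|\alpha_0|<\pi/d$. Lotoreichik and Siegl~\cite{LS} showed that the bottom of the spectrum stays real under small perturbations when it is of definite type, which fails for $|\ell|=1$. Borisov, Zezyulin and Znojil~\cite{BZZ} treated thresholds of self-adjoint waveguides under small non-Hermitian perturbations. To our knowledge, the conjecture has remained open.

We remove all the restrictions on $\alpha_0$ and $\tau$, as well as the smoothness of $\beta$. It turns out that $\tau$ is always positive for $|\alpha_0|>\pi/d$, and that for $|\ell|=1$ \emph{every} non-trivial $\beta$ produces exactly two real simple eigenvalues. We then leave the weak-coupling regime and prove existence and reality theorems for perturbations of any size.

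Several of our tools are known. The duality between Robin problems and the Dirichlet-to-Neumann map is standard, see, \emph{e.g.},~\cite{BKL}. Splitting off the singular part of the resolvent goes back to Simon~\cite{Si} and Gadyl'shin~\cite{Ga}. The use of Schur complements to detect real eigenvalues of operators in Krein spaces can be found in~\cite{LSt}. The main new ingredients are the rank-two expansion of Lemma~\ref{Lem.EP}, the trial functions of Section~\ref{Sec.exist}, and the inequality of Lemma~\ref{Lem.positive}.

The results are stated in Section~\ref{Sec.results}. Section~\ref{Sec.def} reduces the problem to the boundary, Section~\ref{Sec.un} analyses the unperturbed waveguide near the threshold, and Section~\ref{Sec.point} contains the proofs.

%---------------------%
\section{Main results}\label{Sec.results}
%---------------------%
The dilation $x\mapsto\pi x/d$ multiplies the coupling by $d/\pi$ and the spectrum by $(d/\pi)^2$. We therefore set
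\[
 d=\pi,\qquad a:=\pi/2,\qquad \Omega:=\Real\times(-a,a),
\]
so that the exceptional value $\pi/d$ becomes $1$. For bounded real $\alpha$, the operator $H_\alpha$ is defined by its form, see Section~\ref{Sec.def}. With $(\cP\Psi)(x):=\Psi(x_1,-x_2)$ we have
\begin{equation}\label{sym}
 H_\alpha^*=H_{-\alpha}=\cP H_\alpha\cP .
\end{equation}
Hence there is no loss in assuming $\alpha_0\geqslant0$. We consider
\begin{equation}\label{alpha}
 \alpha=\alpha_0+\e\beta,\qquad \e>0,
\end{equation}
where $\beta\in L_\infty(\Real)\setminus\{0\}$ is real and compactly supported. We put
\[
 \mu_0:=\min\{\alpha_0,1\},\qquad \delta:=\alpha_0^2-1 .
\]
The \emph{second threshold} $\mu_*^2$ is the least element of $\{\alpha_0^2,1,4,9,\dots\}$ exceeding $\mu_0^2$. \emph{Simple} always means of algebraic multiplicity one.

On $\Real$ we write $x$ for $x_1$, $\la f\ra:=\int f\di x$, and $\hat f(p)$ for the unitary Fourier transform. The meromorphic functions
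\[
 \Le(t):=\sqrt t\,\tanh(a\sqrt t),\qquad \Lo(t):=\sqrt t\,\coth(a\sqrt t)
\]
satisfy $\Le\Lo=t$. Moreover, $\Lo$ is positive for $t>-1$ and has a simple zero at $t=-1$. For $\alpha_0>1$ we define
\begin{equation}\label{tau}
 \tau:=\frac{2}{\pi\delta}\int_\Real\frac{\Lo(p^2-1)}{p^2+\delta}\,|\hat\beta(p)|^2\di p>0 .
\end{equation}
The functions $\beta_0:=\beta$ and $\beta_1:=x\beta$ are linearly independent. So the real matrix $g$ with the entries
\[
 g_{ij}:=\int_\Real\frac{\Lo(p^2-1)}{p^2}\,\hat\beta_i(p)\overline{\hat\beta_j(p)}\di p,\qquad i,j\in\{0,1\},
\]
is positive definite, and
\[
 \tau_1:=\Big(\frac{g_{00}}{\pi}\Big)^{1/3}>0,\qquad \tau_2:=\frac{\det g}{\pi g_{00}}>0 .
\]

\begin{theorem}\label{Thm.weak}
Let $\alpha$ be given by \eqref{alpha}, and fix $E\in(\mu_0^2,\mu_*^2)$. For all sufficiently small $\e$, the eigenvalues of $H_\alpha$ in the half-plane $\RE\lambda<E$, embedded ones included, are as follows. All of them are real and simple.
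\begin{enumerate}
\item If $\alpha_0>1$, there is exactly one, $\lambda_\e=1-\tau^2\e^4+\Odr(\e^5)$.
\item If $\alpha_0=1$, there are exactly two,
\begin{align*}
 \lambda_\e^{(1)}&=1-\tau_1^2\,\e^{4/3}+\tfrac23\,\tau_1\la\beta\ra\,\e^{5/3}+\Odr(\e^2),\\
 \lambda_\e^{(2)}&=1-\tau_2^2\,\e^4+\Odr(\e^5).
\end{align*}
\item If $\alpha_0<1$, let $\gamma_1=-\alpha_0\la\beta\ra,\gamma_2,\dots$ be the real numbers \eqref{gamma}. If they do not all vanish and the first non-zero one, $\gamma_n$, is positive, there is exactly one eigenvalue, $\lambda_\e=\alpha_0^2-\gamma_n^2\e^{2n}+\Odr(\e^{2n+1})$. Otherwise there is none.
\end{enumerate}
\end{theorem}

For non-integer $\alpha_0$, expanding the weight in \eqref{tau} in partial fractions gives the series of \cite[Thm.~2.6]{BK}. So the second alternative of that theorem never occurs. Items~1 and~2 decide the conjecture: for $|\ell|=1$ two simple eigenvalues always emerge, and never a non-real pair or a double eigenvalue. Item~3 is essentially contained in \cite[Thms.~2.4, 2.5]{BK}, where $\gamma_1$ and $\gamma_2$ are computed. We include it because it comes at no extra cost and leaves no case undecided.

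The exponents in Item~2 have an informal explanation. At $\alpha_0=1$ the longitudinal motion near the threshold is of fourth order, and the perturbation acts as an attractive potential of size $\e^2$. Self-adjoint operators of higher order are known to have several weakly-coupled eigenvalues with different rates~\cite{AZ}.

The next theorem connects the three regimes. It is uniform in $\alpha_0$ near~$1$.

\begin{theorem}\label{Thm.transition}
There are $\e_0,C>0$, depending only on $\beta$, such that for $\e<\e_0$ and $|\delta|<\e_0$ the spectrum of $H_\alpha$ in $\RE\lambda<\mu_0^2$ consists of $N\leqslant2$ real simple eigenvalues. Moreover:
\begin{enumerate}
\item $N=2$ if $|\delta|<4\tau_2^2\e^4(1-C\e)$, and $N\leqslant1$ if $|\delta|>4\tau_2^2\e^4(1+C\e)$.
\item If $\la\beta\ra\leqslant0$, then $N\geqslant1$.
\item If $\la\beta\ra>0$, put $\delta_*:=2g_{00}/(\pi\la\beta\ra)$. Then $N\geqslant1$ if $\delta>-\delta_*\e(1-C\sqrt\e)$, and $N=0$ if $\delta<-\delta_*\e(1+C\sqrt\e)$.
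\end{enumerate}
\end{theorem}

We now drop the smallness of the perturbation.

\begin{theorem}\label{Thm.exist}
Let $\alpha$ be given by \eqref{alpha} with any $\e>0$. If $\alpha_0>1$, then $H_\alpha$ has an eigenvalue in $(0,1)$. If $\alpha_0=1$, it has at least two, counted with geometric multiplicity.
\end{theorem}

By Theorem~\ref{Thm.weak}, neither number can be increased, and no such statement holds for any $\alpha_0<1$. The last theorem needs no assumption at infinity.

\begin{theorem}\label{Thm.real}
Let $\alpha\in L_\infty(\Real)$ satisfy $\alpha\geqslant\mu$ a.e., where $0<\mu\leqslant1$. Then the spectrum of $H_\alpha$ in the half-plane $\RE\lambda<\mu^2$ is real. The eigenvalues lying there have no Jordan chains, and their eigenfunctions satisfy $(\cP\Psi,\Psi)>0$.
\end{theorem}

In particular, if $\alpha\geqslant1$ is of the form \eqref{alpha}, the spectrum to the left of the threshold is non-empty and consists of real semisimple eigenvalues. The constant $1$ in this statement cannot be lowered:

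\begin{proposition}\label{Prop.sharp}
Let $0<\mu<1\leqslant\alpha_0$. There exists $\alpha\geqslant\mu$ with $\alpha-\alpha_0\in C_0^\infty(\Real)$ such that $H_\alpha$ has a non-real eigenvalue with $\RE\lambda<1$.
\end{proposition}

\begin{remark}
We do not determine the exact number of eigenvalues for large perturbations, nor the weakly-coupled spectrum at and beyond the second threshold.
\end{remark}

%-----------------------------------%
\section{Definition of the operator}\label{Sec.def}
%-----------------------------------%
For bounded real $\alpha$ the form
\[
 h_\alpha(\Psi,\Phi):=\int_\Omega\nabla\Psi\cdot\overline{\nabla\Phi}
 +\iu\int_\Real\alpha\,\big[\Psi\overline\Phi\big]_{x_2=-a}^{x_2=a}\di x_1,
 \qquad \Psi,\Phi\in W_2^1(\Omega),
\]
is closed and sectorial \cite[Sec.~3]{BK}. We denote by $H_\alpha$ the associated $m$-sectorial operator. For Lipschitz $\alpha$ it is the operator studied in~\cite{BK}. Since $\RE h_\alpha(\Psi,\Psi)=\|\nabla\Psi\|^2$, its eigenvalues have positive real parts.

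Write the traces of $\Psi$ as $\Psi(\cdot,\pm a)=u\pm\iu v$. We call $U:=(v,u)$ the boundary vector of $\Psi$, and put $\W^s:=W_2^s(\Real;\Com^2)$. Throughout,
\[
 t:=p^2-\lambda,
\]
and a function of $t$ is identified with the corresponding Fourier multiplier.

Let $H_D$ be the Dirichlet Laplacian in $\Omega$, whose spectrum is $[1,\infty)$. For $\lambda\notin[1,\infty)$, the solution $\Psi=\Pi(\lambda)U$ of $-\Delta\Psi=\lambda\Psi$ with the boundary vector $U$ is given by
\begin{equation}\label{Poisson}
 \hat\Psi(p,x_2)=\hat u(p)\,\frac{\cosh(\sqrt t\,x_2)}{\cosh(\sqrt t\,a)}
 +\iu\,\hat v(p)\,\frac{\sinh(\sqrt t\,x_2)}{\sinh(\sqrt t\,a)} .
\end{equation}
The operator $\Pi(\lambda):\W^{1/2}\to W_2^1(\Omega)$ is bounded and holomorphic in $\lambda$. If $\Phi$ has the boundary vector $(v',u')$, integration by parts in $x_2$ gives
\begin{equation}\label{Green}
 h_\alpha(\Psi,\Phi)-\lambda(\Psi,\Phi)=2(\Lo v+\alpha u,v')-2(\alpha v-\Le u,u') .
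\end{equation}
This leads to the operator
\[
 M_\alpha(\lambda):=\begin{pmatrix}\Lo&\alpha\\ \alpha&-\Le\end{pmatrix}:\W^{1/2}\to\W^{-1/2}.
\]

\begin{lemma}\label{Lem.boundary}
Let $\lambda\notin[1,\infty)$. Then $\Pi(\lambda)$ maps $\ker M_\alpha(\lambda)$ bijectively onto $\ker(H_\alpha-\lambda)$. If $M_\alpha(\lambda)$ is invertible, then so is $H_\alpha-\lambda$, and with $\sigma_3:=\mathrm{diag}(1,-1)$
\begin{equation}\label{Krein}
 (H_\alpha-\lambda)^{-1}=(H_D-\lambda)^{-1}+\tfrac12\,\Pi(\lambda)M_\alpha(\lambda)^{-1}\sigma_3\,\Pi(\bar\lambda)^* .
\end{equation}
\end{lemma}
\begin{proof}
Write $\Psi=\Psi_0+\Pi(\lambda)U$ and $\Phi=\Phi_0+\Pi(\bar\lambda)U'$, where $\Psi_0,\Phi_0$ have zero traces. By \eqref{Green}, the validity of $h_\alpha(\Psi,\Phi)-\lambda(\Psi,\Phi)=(F,\Phi)$ for all $\Phi$ is equivalent to the two equations $\Psi_0=(H_D-\lambda)^{-1}F$ and $2M_\alpha(\lambda)U=\sigma_3\Pi(\bar\lambda)^*F$.
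\end{proof}

We shall also use the variable $s:=t+1$. The partial fraction expansion of $\coth$ and the identity $\Lo(-1)=0$ give
\begin{equation}\label{series}
 \Lo=s\,\mo(s),\qquad \mo(s):=\sum_{j=2,4,\dots}\frac{a_j}{\nu_j(\nu_j+s)},\qquad \mo(0)=\frac a2,
\end{equation}
where $a_j:=2j^2/a$ and $\nu_j:=j^2-1\geqslant3$. Since $\Le\Lo=s-1$, we also have
\begin{equation}\label{pole}
 \Le=-\frac2{as}+\me(s).
\end{equation}
Both $\mo$ and $\me$ are holomorphic for $\RE s>-3$.

%----------------------------------%
\section{The unperturbed waveguide}\label{Sec.un}
%----------------------------------%
For $\lambda\notin[\mu_0^2,\infty)$ we have $M_{\alpha_0}(\lambda)^{-1}=-G$, where
\[
 G(t):=\frac1{t+\alpha_0^2}\begin{pmatrix}-\Le(t)&-\alpha_0\\-\alpha_0&\Lo(t)\end{pmatrix}.
\]
The poles of $G$ lie in $\{-\alpha_0^2,-1,-4,\dots\}$, and $G(t)\to0$ as $t\to\infty$ in any right half-plane. Let $\chi$ be the characteristic function of a bounded interval $J$ containing the support of $\beta$. In $L_2(J;\Com^2)$ we consider the compact operator
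\[
 K(\lambda):=\chi\,G(p^2-\lambda)\,\chi .
\]
We write $\la\zeta,\zeta'\ra:=\int_J\zeta\cdot\zeta'\di x$ for the \emph{bilinear} pairing, and $\zeta\otimes\zeta:=\la\zeta,\cdot\ra\zeta$. Recall that for $\RE\kappa>0$ the multiplier $(p^2+\kappa^2)^{-1}$ has the kernel $e^{-\kappa z}/(2\kappa)$, where $z:=|x-y|$.

\subsection{Fixed coupling}

\begin{lemma}\label{Lem.fixed}
Let $E<\mu_*^2$ and $\kappa:=\sqrt{\mu_0^2-\lambda}$ with $\RE\kappa>0$.
\begin{enumerate}
\item For each $r>0$, $K(\lambda)$ is uniformly bounded for $\RE\lambda<E$, $|\kappa|\geqslant r$.
\item If $\alpha_0\neq1$, then $K=(2\kappa)^{-1}\zeta\otimes\zeta+\Kr(\kappa)$, where $\Kr$ is holomorphic near $\kappa=0$ and real for real $\kappa$, and $\zeta$ is the constant vector
\[
 \zeta:=\begin{cases}\sqrt{2/(a\delta)}\;(1,0)&\text{if }\alpha_0>1,\\[2pt]
 \sqrt{\alpha_0\cot(a\alpha_0)}\;(-\tan(a\alpha_0),1)&\text{if }\alpha_0<1.\end{cases}
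\]
For $\alpha_0=0$ the last expression is understood as a limit.
\end{enumerate}
\end{lemma}
\begin{proof}
Subtracting from $G$ its principal part at $t=-\mu_0^2$ leaves a function which is holomorphic and bounded for $\RE t>-E'$, for any $E'<\mu_*^2$. The principal part is a combination of $(p^2+\kappa^2)^{-1}$ and, if $\alpha_0=1$, of its square, whose kernel is $(1+\kappa z)e^{-\kappa z}/(4\kappa^3)$. Both kernels are bounded on $J\times J$ uniformly in $|\kappa|\geqslant r$.

If $\alpha_0\neq1$, the pole is simple and its residue is the matrix $\zeta\zeta^{T}$. This follows from \eqref{pole} for $\alpha_0>1$, and from $\Le(-\alpha_0^2)=-\alpha_0\tan(a\alpha_0)$, $\Lo(-\alpha_0^2)=\alpha_0\cot(a\alpha_0)$ for $\alpha_0<1$. It remains to note that $(e^{-\kappa z}-1)/(2\kappa)$ is entire in $\kappa$.
\end{proof}

\subsection{A neighbourhood of the exceptional coupling}
Let $r>0$ be small and $|\delta|<r^2$. For $w$ in the annulus
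\[
 \mathcal D:=\{w\in\Com:\ \tfrac12|\delta|^{1/2}<|w|<r\}
\]
we put
\begin{equation}\label{unif}
 k:=\frac12\Big(w-\frac\delta w\Big),\qquad q:=\frac12\Big(w+\frac\delta w\Big),\qquad \lambda:=1-k^2=\alpha_0^2-q^2 .
\end{equation}
Then $w=k+q$, $\delta=(q-k)w$ and $|k|,|q|\leqslant\frac52|w|$. We call $w$ \emph{physical} if $\RE k>0$ and $\RE q>0$, that is, if $\RE w>0$ and $|w|^2>|\delta|$. For small $\delta$, the physical points parametrize conformally the points $\lambda\notin[\mu_0^2,\infty)$ close to $1$.

In connection with \eqref{unif}, the symbol $\Odr(\cdot)$ stands for a quantity which is holomorphic in $w\in\mathcal D$, real for real $w$, and bounded as indicated, uniformly in $\delta$ and $\e$. We set $\ce:=\me(-\delta)$ and $\co:=\mo(-\delta)$.

\begin{lemma}\label{Lem.EP}
For physical $w$ we have
\[
 K=\frac{\zeta_0\otimes\zeta_0}{a\rho kqw}+\frac{\zeta_1\otimes\zeta_1}{aw}+\Kr,\qquad \Kr=K_0+\Odr(w),
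\]
where
\[
 \rho:=1-\tfrac a2\ce kw,\qquad \zeta_0:=\big(\rho-\tfrac12kq\,x^2,\,-\tfrac a2\alpha_0kw\big),\qquad \zeta_1:=(x,0).
\]
The bounded operator $K_0$ is independent of $\delta$ and $w$, and its lower right entry is $\chi\,\mo(p^2)\chi$.
\end{lemma}
\begin{proof}
Here $s=p^2+k^2$ and $s+\delta=p^2+q^2$. By \eqref{series} and \eqref{pole},
\begin{gather*}
 G_{11}=\frac2{as(s+\delta)}-\frac{\ce}{s+\delta}-\frac{\me(s)-\ce}{s+\delta},\qquad G_{12}=G_{21}=-\frac{\alpha_0}{s+\delta},\\
 G_{22}=-\frac{\delta\co}{s+\delta}+\frac{s\,\mo(s)+\delta\co}{s+\delta}.
\end{gather*}
The last terms in $G_{11}$ and $G_{22}$ are bounded multipliers, holomorphic in $(k^2,\delta)$ near the origin. At the origin the one in $G_{22}$ equals $\mo(p^2)$.

The kernel of $(s+\delta)^{-1}$ is $\frac1{2q}-\frac z2+\Odr(w)$. The kernel of $s^{-1}(s+\delta)^{-1}$ is
\begin{align*}
 \frac1\delta\Big(\frac{e^{-kz}}{2k}-\frac{e^{-qz}}{2q}\Big)
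 &=-\frac1{2w}\sum_{n\geqslant0}\frac{(-z)^n}{n!}\,\frac{k^{n-1}-q^{n-1}}{k-q}\\
 &=\frac1{2kqw}-\frac{z^2}{4w}+\frac{z^3}{12}+\Odr(w),
\end{align*}
understood as a limit if $\delta=0$. Thus, modulo terms of the form $K_0+\Odr(w)$ with $K_0$ as in the statement, the entries of $K$ have the kernels
\[
 K_{11}\simeq\frac{\rho}{akqw}-\frac{x^2+y^2}{2aw}+\frac{xy}{aw},\qquad
 K_{12}=K_{21}\simeq-\frac{\alpha_0}{2q},\qquad K_{22}\simeq-\frac{\delta\co}{2q}.
\]
The two rank-one operators reproduce the first two expressions up to $\Odr(w)$. They contribute $a\alpha_0^2kw/(4\rho q)$ to the third. The identity $\Le\Lo=t$ at $s=-\delta$ reads $a\alpha_0^2=\co(2+a\delta\ce)$. Together with $\delta+kw=qw$ it yields
\[
 -\frac{\delta\co}{2q}-\frac{a\alpha_0^2kw}{4\rho q}=-\frac{\co(\delta+kw)}{2\rho q}=-\frac{\co w}{2\rho}=\Odr(w). \qedhere
\]
\end{proof}

%-----------------------%
\section{Point spectrum}\label{Sec.point}
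%-----------------------%

\subsection{Auxiliary results}
Let $\alpha$ be given by \eqref{alpha}, $V:=\beta\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and $\lambda\notin[\mu_0^2,\infty)$. Then $M_\alpha=M_{\alpha_0}(1-\e GV)$. By Lemma~\ref{Lem.boundary} and the compactness of $K$, the point $\lambda$ is an eigenvalue of $H_\alpha$ if $1-\e K(\lambda)V$ is not invertible. Otherwise $\lambda$ is in the resolvent set, and
\begin{equation}\label{BS}
 M_\alpha^{-1}=-G-\e\,GV(1-\e KV)^{-1}\chi G .
\end{equation}

\begin{lemma}\label{Lem.det}
Suppose that near $\lambda_0\notin[\mu_0^2,\infty)$ we have $K=\sum_j b_j^{-1}\zeta_j\otimes\zeta_j+\Kr$, where the sum is finite, $b_j\neq0$, all the ingredients are holomorphic in $\lambda$, and $\e\|\Kr V\|<1$. Put
\[
 \Gamma_{ij}:=\e\la\zeta_i,V(1-\e\Kr V)^{-1}\zeta_j\ra,\qquad \mathcal M:=\mathrm{diag}(b_j)-\Gamma,\qquad D:=\det\mathcal M .
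\]
Then $\lambda_0$ is an eigenvalue of $H_\alpha$ if and only if $D(\lambda_0)=0$. If the zero is simple, so is the eigenvalue.
\end{lemma}
\begin{proof}
Let $A:=(1-\e\Kr V)^{-1}$, $Zc:=\sum c_j\zeta_j$, and $Z'f:=(\la\zeta_j,f\ra)_j$. Then
\[
 1-\e KV=A^{-1}\big(1-\e AZ\,\mathrm{diag}(b_j^{-1})\,Z'V\big).
\]
This operator is invertible if and only if $\mathcal M$ is, and its inverse is $A+\e AZ\mathcal M^{-1}Z'VA$. At a simple zero of $D$, the matrix $\mathcal M^{-1}$ has a simple pole with a residue of rank one. By \eqref{BS} and \eqref{Krein}, the Riesz projection of $H_\alpha$ at $\lambda_0$ then has rank at most one.
\end{proof}

\begin{lemma}\label{Lem.embedded}
Let $E\in(\mu_0^2,\mu_*^2)$. For small $\e$, $H_\alpha$ has no eigenvalues in $[\mu_0^2,E)$.
\end{lemma}
\begin{proof}
Let $H_\alpha\Psi=\lambda\Psi$ with $\lambda\in[\mu_0^2,E)$, and let $U$ be the boundary vector of $\Psi$. The computation leading to \eqref{Poisson} and \eqref{Green} is pointwise in $p$ and remains valid for almost every $p$. Hence
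\[
 \hat U(p)=\e\,G(p^2-\lambda)\,\widehat{VU}(p)\qquad\text{a.e.}
\]
Since $VU$ has compact support, the right-hand side is meromorphic in $p\in\Com$. It is square integrable on $\Real$, so it has no real poles.

Put $\varkappa:=\frac12\sqrt{\mu_*^2-E}$. In the strip $|\IM p|\leqslant\varkappa$, the only poles of $G(p^2-\lambda)$ are the real points $\pm\sqrt{\lambda-\mu_0^2}$. On the lines $|\IM p|=\varkappa$ this function is bounded uniformly in $\lambda$. So $\hat U$ is holomorphic in the strip, and the Paley--Wiener theorem gives
\[
 \|U\|_{L_2}\leqslant\|e^{\varkappa x}U\|_{L_2}+\|e^{-\varkappa x}U\|_{L_2}\leqslant C\e\|U\|_{L_2}.
\]
Thus $U=0$ for small $\e$, and $\Psi=0$ by \eqref{Poisson}.
\end{proof}

Next we compute the determinant for the decomposition of Lemma~\ref{Lem.EP}. We write $\cR$ for any quantity $\Odr(|w|+\e)$, and put $\tilde q:=q+\e\alpha_0\la\beta\ra$.

\begin{lemma}\label{Lem.D}
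For small $r$ and $\e$, the determinant $D$ is holomorphic in $w\in\mathcal D$ and real for real $w$, and
\begin{gather}
 D=akw\tilde q\,(1+\cR)\,\mathcal M_{11}-\e^2aw\,(g_{00}+\cR)+\e^4(\det g+\cR),\label{D}\\
 \mathcal M_{11}=aw-\e^2(g_{11}+\cR).\nonumber
\end{gather}
\end{lemma}
\begin{proof}
We have $V\zeta_j=(0,\beta_j)+\Odr(w^2)$ and $\mo(p^2)=\Lo(p^2-1)/p^2$. Hence the Neumann series gives $\Gamma_{ij}=\e\la\zeta_i,V\zeta_j\ra+\e^2(g_{ij}+\cR)$. Moreover,
\begin{gather*}
 \la\zeta_0,V\zeta_0\ra=-a\alpha_0kw\big(\rho\la\beta\ra-\tfrac12kq\la x^2\beta\ra\big),\\
 \la\zeta_0,V\zeta_1\ra=\la\zeta_1,V\zeta_0\ra=\Odr(w^2),\qquad\la\zeta_1,V\zeta_1\ra=0 .
\end{gather*}
This proves the formula for $\mathcal M_{11}$. In the term with $\la x^2\beta\ra$ we substitute $q=\tilde q-\e\alpha_0\la\beta\ra$, and obtain
\[
 \mathcal M_{00}=akw\tilde q\,(1+\cR)-\e^2(g_{00}+\cR).
\]
Finally, $\mathcal M_{01}$ and $\mathcal M_{10}$ are both of the form $\Odr(\e w^2)-\e^2(g_{01}+\cR)$. Their product is therefore $\e^4(g_{01}^2+\cR)+\e^2w\cR$, and \eqref{D} follows.
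\end{proof}

\subsection{Proof of Theorem~\ref{Thm.weak}}
By Lemmata~\ref{Lem.fixed} and~\ref{Lem.embedded}, for small $\e$ all the eigenvalues in question lie outside $[\mu_0^2,\infty)$, in an arbitrarily small fixed neighbourhood of $\mu_0^2$.

\paragraph{Case $\alpha_0\neq1$.}
By Lemmata~\ref{Lem.fixed} and~\ref{Lem.det}, the eigenvalues are $\mu_0^2-\kappa^2$, where $\RE\kappa>0$ and
\[
 2\kappa=\Gamma(\kappa,\e):=\e\la\zeta,V(1-\e\Kr(\kappa)V)^{-1}\zeta\ra .
\]
By Rouch\'e's theorem this equation has exactly one root $\kappa_\e$ in a small disc about zero, and the root is simple. It is real, because the roots are symmetric under conjugation. Since $\Gamma(\kappa,\e)-\Gamma(0,\e)=\Odr(\e\kappa)$, we get
\begin{equation}\label{gamma}
 \kappa_\e=\big(1+\Odr(\e)\big)\sum_{n\geqslant1}\gamma_n\e^n,\qquad
 \gamma_n:=\tfrac12\la\zeta,V(\Kr(0)V)^{n-1}\zeta\ra ,
\end{equation}
with a convergent series. There is an eigenvalue if and only if $\kappa_\e>0$.

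For $\alpha_0<1$ we have $\gamma_1=-\alpha_0\la\beta\ra$, and Item~3 follows. For $\alpha_0>1$ we have $V\zeta=\sqrt{2/(a\delta)}\,(0,\beta)$, and $G_{22}$ is regular at $t=-1$. Hence $\gamma_1=0$ and $\gamma_2=\tau>0$, which proves Item~1.

\paragraph{Case $\alpha_0=1$.}
Now $k=q=w/2$, and $D$ extends holomorphically to $w=0$. As $\e\to0$, it converges uniformly to $b_0b_1=\pi^2\rho k^4$. So it has exactly four zeros in $|w|<r/2$ for small $\e$. We locate them by two rescalings of \eqref{D}. Uniformly for bounded $\kappa$,
\begin{align*}
 k&=\e^2\kappa: & \e^{-4}D&=\det g-\pi g_{00}\,\kappa+\Odr(\e),\\
 k&=\e^{2/3}\kappa: & \e^{-8/3}D&=\pi\kappa\big[\pi\kappa^2(\kappa+\e^{1/3}\la\beta\ra)-g_{00}\big]+\Odr(\e^{2/3}).
\end{align*}
By Rouch\'e's theorem the four zeros are simple and equal to
\[
 k=\tau_2\e^2+\Odr(\e^3),\qquad k=e^{2\pi\iu l/3}\tau_1\e^{2/3}-\tfrac13\la\beta\ra\e+\Odr(\e^{4/3}),\quad l=0,\pm1 .
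\]
Those with $l=\pm1$ have negative real parts. The other two are positive, again by the symmetry under conjugation. Lemma~\ref{Lem.det} and $\lambda=1-k^2$ give Item~2.
\hfill\qed

\subsection{Proof of Theorem~\ref{Thm.transition}}
Fix any $r'>0$. If $\RE\lambda<\mu_0^2$, $|\lambda-1|\geqslant r'$ and $|\delta|\leqslant r'/2$, then $t$ stays away from the poles of $G$, and $K$ is uniformly bounded. So for small $\e$ and $\delta$ it suffices to count the zeros of $D$ in the set
\[
 S:=\{w:\ |w|<r/2,\ kq\neq0,\ |\arg k|<\pi/4,\ |\arg q|<\pi/4\}.
\]
In $S$ we have $|\arg w|<\pi/4$ and $|w|^2>|\delta|$. By \eqref{unif}, $\IM k$ and $\IM q$ then have the sign of $\IM w$. We fix a large constant $B>4\tau_2$ and a small $r$, and then take $\e$ and $|\delta|$ small.

\paragraph{Zeros with $|w|\leqslant B\e^2$.}
For $w=\e^2\omega\in\mathcal D$ with $|\omega|<2B$, formula \eqref{D} gives
\[
 \e^{-4}D=ag_{00}(2\tau_2-\omega)+\Odr(\e).
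\]
So every such zero satisfies $\omega=2\tau_2+\Odr(\e)$. If $|\delta|^{1/2}>3\tau_2\e^2$, none of them lies in $S$. Otherwise the disc $|\omega-2\tau_2|<\tau_2/4$ corresponds to points of $\mathcal D$. It contains exactly one zero, which is simple and real. This zero belongs to $S$ if and only if $w^2>|\delta|$, and $w^2=4\tau_2^2\e^4(1+\Odr(\e))$.

\paragraph{Zeros with $|w|>B\e^2$.}
For $w\in\mathcal D$ with $|w|>B\e^2/2$ we have $\mathcal M_{11}=aw(1+\Odr(\e^2/w))\neq0$. Dividing \eqref{D} by $(1+\cR)\mathcal M_{11}$, we rewrite the equation $D=0$ as
\[
 F(w):=\frac{akw\tilde q}{\e^2g_{00}f(w)}=1,\qquad f(w)=1+\Odr\big(|w|+\e+\e^2/|w|\big).
\]
We choose the constants so that $|f-1|\leqslant1/10$. Put $w_-:=\max\{|\delta|^{1/2},B\e^2\}$. Cauchy's estimate in the disc of radius $|w|/2$ about $w$ yields
\begin{equation}\label{logder}
 |wf'(w)/f(w)|\leqslant1/2\qquad\text{for}\quad w_-\leqslant|w|\leqslant r/2 .
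\end{equation}

Let $w\in S$ and $\IM w>0$. Integrating \eqref{logder} along the arc from $|w|$ to $w$, we get $|\arg f|\leqslant\frac12\arg w$. Therefore
\[
 0<\arg k<\pi/4,\qquad 0<\arg(w/f)<3\pi/8,\qquad 0<\arg\tilde q<\pi .
\]
The sum of these angles lies in $(0,2\pi)$, so $F(w)\neq1$. By symmetry, all the zeros under consideration are real.

On $(w_-,r/2)$ the functions $k$ and $w/f$ are positive. They and $\tilde q$ have positive derivatives, because $k'=q/w$, $q'=k/w$ and \eqref{logder} holds. Hence $F'>0$ wherever $F>0$. Also $F(r/2)>1$ for small $\e$ and $\delta$. So there is at most one root, it is simple, and it exists if and only if $F(w_-)<1$.

If $w_-=B\e^2$, then $F(w_-)=\Odr(\e^3)$. If $w_-=\delta^{1/2}$ with $\delta>0$, then $k=0$ and $F(w_-)=0$. In the remaining case $w_-=|\delta|^{1/2}$ with $\delta<0$, we have $q=0$, $k=w_-$, and
\[
 F(w_-)=\frac{a|\delta|\la\beta\ra}{\e g_{00}}\cdot\frac{\alpha_0}{f(w_-)}.
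\]
This is non-positive if $\la\beta\ra\leqslant0$. If $\la\beta\ra>0$, the first factor is $|\delta|/(\delta_*\e)$. The second factor lies in $[\frac12,2]$, and it equals $1+\Odr(\sqrt\e)$ when the first lies in $[\frac12,2]$. Adding the two counts and using Lemma~\ref{Lem.det}, we obtain the theorem.
\hfill\qed

\subsection{Proof of Theorem~\ref{Thm.exist}}\label{Sec.exist}
We absorb $\e$ into $\beta$. For real $\lambda<1$ the operator $\Lo$ is positive and invertible. Eliminating $v=-\Lo^{-1}\alpha u$, we identify $\ker M_\alpha(\lambda)$ with the kernel of the Hermitian form
\[
 \ft_\lambda(u,u'):=(\Le u,u')+(\Lo^{-1}\alpha u,\alpha u'),\qquad u,u'\in W_2^{1/2}(\Real).
\]
It is represented in $W_2^{1/2}(\Real)$ by a bounded self-adjoint operator, which is norm-continuous in $\lambda$ and positive definite for $\lambda=-1$. Up to a compact form, $\ft_\lambda$ is the form of the multiplier $(t+\alpha_0^2)/\Lo$, which is positive definite in $W_2^{1/2}(\Real)$. So the essential spectrum of this operator lies in $(0,\infty)$.

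Suppose that $\ft_{\lambda'}$ is negative definite on an $n$-dimensional subspace for some $\lambda'<1$. Then each of the first $n$ minimax values vanishes somewhere in $(-1,\lambda')$. Consequently, $H_\alpha$ has at least $n$ eigenvalues there, counted with geometric multiplicity, and they are necessarily positive. It remains to construct the subspaces for $\lambda=1-k^2$, $k\to+0$.

By \eqref{series}, the function $\Lo^{-1}-2/(as)$ is bounded for $s>0$. Hence, for real $F,F'$ supported in a fixed bounded interval,
\begin{equation}\label{Loinv}
 (\Lo^{-1}F,F')=\frac{\la F\ra\la F'\ra}{ak}+\Odr\big(\|F\|_{L_2}\|F'\|_{L_2}\big).
\end{equation}
The functions $1$, $\alpha$ and $x\beta$ are linearly independent. So there are real $u_1,u_2\in C_0^\infty(\Real)$ with
\[
 \la\alpha u_1\ra=\la\alpha u_2\ra=0,\qquad\la u_1\ra=1,\qquad\la u_2\ra=0,\qquad\la x\beta u_2\ra=1 .
\]
By \eqref{pole} and \eqref{Loinv},
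\[
 \ft_\lambda(u_i,u_j)=-\frac{\la u_i\ra\la u_j\ra}{ak}+\Odr(1).
\]
In particular, $\ft_\lambda(u_1,u_1)\to-\infty$, which settles the case $\alpha_0>1$.

Let $\alpha_0=1$. Take a real $\varphi\in C_0^\infty(\Real)$ with $\varphi(x)=x$ near zero, and put
\[
 \phi_k(x):=k^{-1}\varphi(kx),\qquad f_k:=\Lo\phi_k .
\]
For small $k$ we have $\phi_k=x$ on $J$. Since $0<\Lo\leqslant as/2$, we have $|\hat f_k(p)|\leqslant\frac a2(1+p^2/k^2)|\hat\varphi(p/k)|$. Therefore
\[
 \|f_k\|_{L_\infty}=\Odr(k),\qquad\|f_k\|_{W_2^{1/2}}=\Odr(k^{1/2}).
\]
Using $\alpha=1+\beta$ and $\Le+\Lo^{-1}=1/\mo(s)$, we find
\[
 \ft_\lambda(f_k,u)=(\mo^{-1}f_k,u)+(\phi_k,\beta u)+(\Lo^{-1}\beta f_k,\alpha u).
\]
The first term is at most $C\|f_k\|_{W_2^{1/2}}\|u\|_{W_2^{1/2}}$ in modulus, uniformly in small $k$. For $u=u_j$ the last term is $\Odr(k)$ by \eqref{Loinv}. For $u=f_k$ it equals $(\beta f_k,\phi_k)+(\Lo^{-1}\beta f_k,\beta f_k)$, which is also $\Odr(k)$. Thus
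\[
 \ft_\lambda(f_k,u_j)=\la x\beta u_j\ra+\Odr(k^{1/2}),\qquad\ft_\lambda(f_k,f_k)=\Odr(k).
\]
Fix $A$ so that $2A>2+\limsup_{k\to0}\ft_\lambda(u_2,u_2)$. For small $k$, the matrix of $\ft_\lambda$ on the vectors $u_1$ and $u_2-Af_k$ has the first diagonal entry $-(ak)^{-1}+\Odr(1)$, the second diagonal entry at most $-1$, and bounded off-diagonal entries. It is therefore negative definite.
\hfill\qed

\subsection{Proof of Theorem~\ref{Thm.real}}
Let $s=\sigma+\iu\eta$ and $t=s-1$. We define real numbers $X,Y,X_{\mathrm e},Y_{\mathrm e}$ by
\[
 \Lo(t)=X+\iu\eta Y,\qquad\Le(t)=X_{\mathrm e}+\iu\eta Y_{\mathrm e}.
\]
For $\eta=0$, $Y$ and $Y_{\mathrm e}$ are the derivatives of $\Lo$ and $\Le$. On pairs $(v,u)\in\Com^2$ consider the quadratic forms
\[
 Q_0:=Y_{\mathrm e}|u|^2-Y|v|^2,\quad Q_1:=X_{\mathrm e}|u|^2+X|v|^2,\quad Q_2:=\RE(\Le u\bar v)-\mu|v|^2 .
\]

\begin{lemma}\label{Lem.positive}
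If $0<\mu\leqslant1$ and $\sigma>1-\mu^2$, then $Q:=Q_0+2Q_1-a\mu Q_2$ is positive definite.
\end{lemma}
\begin{proof}
We first collect some inequalities. By \eqref{series},
\[
 Y=\sum_j\frac{a_j}{|\nu_j+s|^2},\qquad X=\sigma Y+Z,\qquad Z:=\sum_j\frac{a_j|s|^2}{\nu_j|\nu_j+s|^2},\qquad\frac a2=\sum_j\frac{a_j}{\nu_j^2}.
\]
Since $\nu_j\geqslant3$ and $\sigma>0$, we have $0<Z\leqslant|s|^2Y/3$ and
\begin{equation}\label{in1}
 0\leqslant\frac a2-Y=\sum_j\frac{a_j}{|\nu_j+s|^2}\cdot\frac{2\sigma+|s|^2/\nu_j}{\nu_j}\leqslant\frac23X .
\end{equation}
Next, $\Lo$ solves the Riccati equation $a\Lo^2=at+\Lo-2t\Lo'$, and $\Lo'=\sum_ja_j(t+j^2)^{-2}$. Taking imaginary parts and dividing by $\eta$ (or passing to the limit $\eta\to0$), we get
\[
 2aXY=a+Y-2\sum_j a_j\frac{j^4-|t|^2}{|t+j^2|^4}.
\]
For $\xi:=\RE t>-1$ and $j\geqslant2$,
\[
 \tfrac53|t+j^2|^2-(j^4-|t|^2)\geqslant\tfrac23(j^2+\xi)(j^2+4\xi)\geqslant0 .
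\]
So the last sum is at most $\frac53Y$, and
\begin{equation}\label{in2}
 2XY\geqslant1-\frac{7Y}{3a}.
\end{equation}

We claim that
\begin{equation}\label{in3}
 8XY\geqslant\mu^2(a-2Y)^2+4(1-\mu^2)Y^2 .
\end{equation}
If $Y\geqslant a/4$, then $a-2Y\leqslant2Y$, and \eqref{in1} gives $(a-2Y)^2\leqslant\frac83XY$. Also $4(1-\mu^2)Y^2\leqslant4\sigma Y^2\leqslant4XY$. Adding, we obtain \eqref{in3}.

If $Y\leqslant a/4$, then $2Y\leqslant a-2Y$, and it suffices to show that $8XY\geqslant(a-2Y)^2$. For $Y\geqslant a/8$ this follows from \eqref{in1} and $a-2Y\leqslant6Y$. For $Y\leqslant a/8$, inequality \eqref{in2} gives $8XY\geqslant17/6>\pi^2/4=a^2$. This proves the claim.

As $X>0$, we may substitute $u=\Lo z$. Using $\Le\Lo=t$ and $|\Lo|^2\Le=t\overline{\Lo}$, we obtain
\[
 Q=P_1|z|^2+P_2|v|^2-a\mu\RE(tz\bar v),
\]
where $P_2=2X-Y+a\mu^2$ and
\[
 P_1=(X-\xi Y)+2(\xi X+\eta^2Y)=Y|t|^2+Y|s|^2+(2\sigma-1)Z>Y|t|^2 .
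\]
Inequality \eqref{in3} is equivalent to $4YP_2\geqslant a^2\mu^2$. Hence $P_1,P_2>0$ and $4P_1P_2>a^2\mu^2|t|^2$.
\end{proof}

Fix $\lambda$ with $\RE\lambda<\mu^2$. The lemma applies to $t=p^2-\lambda$ for every real $p$. As $|p|\to\infty$, the form $Q/|p|$ tends to $2|u|^2+2|v|^2-a\mu\RE(u\bar v)$, which is positive definite too. Evaluating the forms on $\hat U(p)$, we therefore have
\begin{equation}\label{coercive}
 \int_\Real Q\di p\geqslant c\,\|U\|_{\W^{1/2}}^2,\qquad c=c(\lambda)>0 .
\end{equation}
Let $M_\alpha(\lambda)U=(F_1,F_2)$. Since $\alpha$ is real and $\alpha\geqslant\mu$,
\begin{gather*}
 \int Q_1\di p+\iu\eta\int Q_0\di p=(\Le u,u)+\overline{(\Lo v,v)}=\overline{(F_1,v)}-(F_2,u),\\
 \int Q_2\di p=((\alpha-\mu)v,v)-\RE(F_2,v)\geqslant-\RE(F_2,v).
\end{gather*}
If $\eta=-\IM\lambda\neq0$, these relations and \eqref{coercive} give $\|U\|_{\W^{1/2}}\leqslant C\|M_\alpha(\lambda)U\|_{\W^{-1/2}}$. The same is true of the adjoint $M_\alpha(\bar\lambda)$. So $M_\alpha(\lambda)$ is invertible, and $\lambda$ is in the resolvent set by Lemma~\ref{Lem.boundary}.

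Now let $\lambda$ be a real eigenvalue with an eigenfunction $\Psi=\Pi(\lambda)U$. The same relations with $F_1=F_2=0$ give $\int Q_0\di p>0$. By Green's formula, $Y_{\mathrm e}$ and $Y$ are the squared $L_2(0,a)$-norms of the two quotients in \eqref{Poisson}. Hence $(\cP\Psi,\Psi)=2\int Q_0\di p>0$. If we had $\Psi=(H_\alpha-\lambda)\Phi$, then \eqref{sym} would give
\[
 (\cP\Psi,\Psi)=(\cP(H_\alpha-\lambda)\Psi,\Phi)=0 .
\]
So there are no Jordan chains.
\hfill\qed

\subsection{Proof of Proposition~\ref{Prop.sharp}}
We first let a non-real eigenvalue bifurcate from the second threshold of a waveguide with a coupling below $1$, in the spirit of~\cite{BZZ}. Then we change the coupling slowly at large distances.

\paragraph{Step 1.}
Fix $\alpha_1\in(\mu,1)$ and put $\omega:=\sqrt{1-\alpha_1^2}$. In this proof, $G$ and $K$ are built with $\alpha_1$ in place of $\alpha_0$. Let $\lambda=1-k^2$, where $k$ is small and lies in the open first quadrant. Then $\sqrt{\alpha_1^2-\lambda}$ is close to $\iu\omega$ and extends holomorphically to $k=0$. Subtracting the principal parts of $G$ at $-1$ and $-\alpha_1^2$ as in Lemma~\ref{Lem.fixed}, we get
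\[
 K=-\frac{\zeta\otimes\zeta}{a\omega^2k}+\Kr(k),\qquad\zeta:=(1,0),
\]
with $\Kr$ holomorphic near zero. As in the proof of Theorem~\ref{Thm.weak}, the determinant has exactly one small zero, $k_\e=\tau'\e^2+\Odr(\e^3)$, where
\[
 \tau'=-\frac1{a\omega^2}\int_\Real\frac{\Lo(p^2-1)|\hat\beta(p)|^2}{p^2-\omega^2+\iu0}\di p,\qquad
 \IM\tau'=\frac{\pi\Lo(\omega^2-1)}{a\omega^3}|\hat\beta(\omega)|^2 .
\]
Take $\beta(x)=\beta_*(x/l)$ with a real $\beta_*\in C_0^\infty(\Real)\setminus\{0\}$. Since $\hat\beta_*$ decays rapidly, \eqref{series} gives $l\tau'\to\|\beta_*'\|_{L_2}^2/(2\omega^4)>0$ as $l\to\infty$. Since $\hat\beta_*$ is entire, $\IM\tau'>0$ for all $l$ outside a discrete set. So we can fix $l$ with $0<\arg\tau'<\pi/4$.

Next we fix $\e$ so small that $0<\arg k_\e<\pi/4$ and $\alpha_1+\e\beta\geqslant\mu$. Then $1-\e KV$ is not invertible at $\lambda_*:=1-k_\e^2$. It is invertible on the boundary of a small closed disc $\mathcal B\subset\{\RE\lambda<1\}\setminus\Real$ centred at $\lambda_*$.

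\paragraph{Step 2.}
Choose $\theta\geqslant\alpha_1$ with $\theta(0)=\alpha_1$ and $\theta-\alpha_0\in C_0^\infty(\Real)$, and put $\theta_L:=\theta(\cdot/L)$. All estimates below are uniform in $\lambda\in\mathcal B$. The symbols $\Le$ and $\Lo$ are Lipschitz in $p$, and the $L_1$-norm of the Fourier transform of $\theta_L'$ is $\Odr(L^{-1})$. So their commutators with $\theta_L$ have norms $\Odr(L^{-1})$ in $L_2$. Hence
\[
 \begin{pmatrix}\Le&\theta_L\\ \theta_L&-\Lo\end{pmatrix}M_{\theta_L}(\lambda)=-\frac{\mathrm d^2}{\mathrm dx^2}+\theta_L^2-\lambda+\Odr(L^{-1}).
\]
The Schr\"odinger operator on the right is self-adjoint, and $\mathcal B$ does not meet $\Real$. So its resolvent is bounded from $\W^{-1}$ to $\W^1$ uniformly in $L$. Thus $\|U\|_{\W^1}\leqslant C\|M_{\theta_L}U\|_{\W^0}$ for large $L$. Being a compact perturbation of $M_{\alpha_0}$, the operator $M_{\theta_L}:\W^1\to\W^0$ is therefore invertible, and its inverse is uniformly bounded.

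Put $K_L:=-\chi M_{\theta_L}^{-1}\chi$. The operator $M_{\alpha_1}^{-1}\chi$ is compact in $L_2$, and multiplication by $\theta_L-\alpha_1$ tends strongly to zero. By the resolvent identity, $K_L\to K$ in norm, uniformly in $\mathcal B$.

Suppose that $1-\e K_LV$ is invertible throughout $\mathcal B$ for arbitrarily large $L$. The inverses are bounded on $\partial\mathcal B$ uniformly in large $L$, and hence at $\lambda_*$ by the maximum principle. Then $1-\e K(\lambda_*)V$ is invertible, which is a contradiction. So for large $L$ the operator $M_{\theta_L+\e\beta}(\lambda)$ has a non-trivial kernel at some $\lambda\in\mathcal B$. By Lemma~\ref{Lem.boundary}, the function $\alpha:=\theta_L+\e\beta$ has the required properties.
\hfill\qed

{\small
\begin{thebibliography}{99}
\bibitem{AZ} J.~Arazy and L.~Zelenko, \emph{Virtual eigenvalues of the high order Schr\"odinger operator~I}, Integral Equations Operator Theory \textbf{55} (2006), 189--231.
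\bibitem{BKL} S.~B\"ogli, J.~B.~Kennedy and R.~Lang, \emph{On the eigenvalues of the Robin Laplacian with a complex parameter}, arXiv:1908.06041.
\bibitem{Bo} D.~Borisov, \emph{Eigenvalue collision for $\PT$-symmetric waveguide}, Acta Polytech. \textbf{54} (2014), 93--100.
\bibitem{BK} D.~Borisov and D.~Krej\v{c}i\v{r}\'{\i}k, \emph{$\PT$-symmetric waveguides}, Integral Equations Operator Theory \textbf{62} (2008), 489--515; arXiv:0707.3039.
\bibitem{BZZ} D.~I.~Borisov, D.~A.~Zezyulin and M.~Znojil, \emph{Bifurcations of thresholds in essential spectra of elliptic operators under localized non-Hermitian perturbations}, Stud. Appl. Math. \textbf{146} (2021), 834--880.
\bibitem{Ga} R.~R.~Gadyl'shin, \emph{Local perturbations of the Schr\"odinger operator on the axis}, Theoret. and Math. Phys. \textbf{132} (2002), 976--982.
\bibitem{KBZ} D.~Krej\v{c}i\v{r}\'{\i}k, H.~B\'{\i}la and M.~Znojil, \emph{Closed formula for the metric in the Hilbert space of a $\PT$-symmetric model}, J.~Phys.~A \textbf{39} (2006), 10143--10153.
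\bibitem{KT} D.~Krej\v{c}i\v{r}\'{\i}k and M.~Tater, \emph{Non-Hermitian spectral effects in a $\PT$-symmetric waveguide}, J.~Phys.~A \textbf{41} (2008), 244013.
\bibitem{LSt} M.~Langer and M.~Strauss, \emph{Spectral properties of unbounded $J$-self-adjoint block operator matrices}, J.~Spectr. Theory \textbf{7} (2017), 137--190.
\bibitem{LS} V.~Lotoreichik and P.~Siegl, \emph{Spectra of definite type in waveguide models}, Proc. Amer. Math. Soc. \textbf{145} (2017), 1231--1246.
\bibitem{No} R.~Nov\'ak, \emph{Bound states in waveguides with complex Robin boundary conditions}, Asymptot. Anal. \textbf{96} (2016), 251--281.
\bibitem{Si} B.~Simon, \emph{The bound state of weakly coupled Schr\"odinger operators in one and two dimensions}, Ann. Physics \textbf{97} (1976), 279--288.
\end{thebibliography}
}
\end{document}
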